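\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Dynamics away from the ground state]{A virial proof of the dynamics away from the ground state for the radial energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

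\begin{abstract}
Krieger, Nakanishi and Schlag classified the radial solutions of the focusing energy-critical wave equation that have at most slightly more energy than the ground states and move away from them. We give a short proof of their classification in dimensions three, four and five. The one-pass theorem comes from a single virial identity and the Bianchi--Egnell inequality, without modulation or an ejection lemma. Scattering is obtained without the classification of type II blow-up. All four scattering/blow-up sets have non-empty interior and three are open. For the fourth, openness is proved only outside an explicit exceptional class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns real radial solutions of
\begin{equation}\label{NLW}
 \ddot u-\Delta u=|u|^{2^*-2}u,\qquad (t,x)\in\R^{1+d},\quad 2^*=\frac{2d}{d-2},\quad d\in\{3,4,5\}.
\end{equation}
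We write $\vec u=(u,\dot u)$ and work in $\HH=\dot H^1_{\rm rad}\times L^2_{\rm rad}$, with norm $\|\cdot\|$. The flow conserves
\[
 E(\fy)=\tfrac12\|\fy_1\|_2^2+J(\fy_0),\qquad J(f)=\tfrac12\|\na f\|_2^2-\tfrac1{2^*}\|f\|_{2^*}^{2^*},
\]
where $\fy=(\fy_0,\fy_1)$. The dilations $T_\lam\fy=(\lam^{d/2-1}\fy_0(\lam\,\cdot),\lam^{d/2}\fy_1(\lam\,\cdot))$ preserve $E$ and the norm, and $T_\lam\vec u(\lam t)$ is a solution whenever $\vec u(t)$ is. The ground states are the static solutions
\[
 \cS=\{\pm\vec W_\lam\}_{\lam>0},\qquad \vec W_\lam=T_\lam(W,0),\qquad W(x)=\Bigl(1+\frac{|x|^2}{d(d-2)}\Bigr)^{1-d/2}.
\]
They satisfy $a:=\|\na W\|_2^2=\|W\|_{2^*}^{2^*}=d\,J(W)$. We denote by $I(u)$ the maximal interval of existence, and put $S(I)=L^q(I\times\R^d)$ with $q=2(d+1)/(d-2)$.

Kenig and Merle \cite{KM} determined the dynamics for $E<J(W)$, and Duyckaerts and Merle \cite{DM} studied the level $E=J(W)$. Building on the subcritical theory of Nakanishi and Schlag \cite{NS}, Krieger, Nakanishi and Schlag \cite{KNS1} treated the region
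\[
 \HH^\e=\{\fy\in\HH\mid E(\fy)<J(W)+\e^2\}
\]
for $d=3,5$. They later removed the radial assumption \cite{KNS2} and constructed the center-stable manifold \cite{KNS3}. We reprove the theorem of \cite{KNS1} in the following form.

\begin{thm}\label{main}
For every sufficiently small $\e>0$ there are an open set $\B\supset\cS$ within distance $O(\e)$ of $\cS$, a continuous map $\Sg:\HH^\e\setminus\B\to\{\pm1\}$, and $M<\infty$ with the following properties. For a solution $u$ in $\HH^\e$, put
\begin{align*}
 I_0(u)&=\{t\in I(u)\mid\vec u(t)\in\B\},\\
 I_\pm(u)&=\{t\in I(u)\setminus I_0(u)\mid \Sg(\vec u(t))=\pm1\}.
\end{align*}
\begin{enumerate}
\item $I_0(u)$ is an interval, $I_+(u)$ is a union of at most two infinite intervals, and $I_-(u)$ is a union of at most two finite intervals.
\item $u$ scatters to $0$ as $t\to\pm\infty$ if and only if $\pm t\in I_+(u)$ for all large $t$. Moreover $\|u\|_{S(I_+(u))}\le M$.
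\item Let $A_{\sigma_1,\sigma_2}\subset\HH^\e$ be the set of data for which all times near the left end of $I(u)$ lie in $I_{\sigma_1}(u)$ and all times near the right end lie in $I_{\sigma_2}(u)$. Each of the four sets $A_{\pm,\pm}$ has non-empty interior. The sets $A_{+,+}$, $A_{+,-}$, $A_{-,+}$ are open. A point of $A_{-,-}$ is interior if $E<J(W)$, or if $u$ meets $\B$, or if $\int\|\na u\|_2^2\,dt$ diverges at both ends of $I(u)$.
\end{enumerate}
\end{thm}

In one respect this falls short of the wording of \cite{KNS1}, where all four sets are said to be open. The proof given there exhibits a non-empty open subset of each. In \cite[Theorem 1.1]{KNS2} the same authors state the conclusion as ``non-empty interior'' and describe \cite{KNS1} as proving the radial version of exactly that statement; see also \cite[Theorem 1.1]{KNS3}. Theorem \ref{main} contains that version in full. \emph{We do not prove that the points of $A_{-,-}$ left out in} (3) \emph{are interior.} They would include a type II blow-up with $E\ge J(W)$ that never meets $\B$, and we know of no argument covering that case.

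The proofs in \cite{KNS1,KNS2} construct a nonlinear distance from the linearized operator, control the scaling parameter, and prove an ejection lemma. They then combine hyperbolic and variational estimates inside a virial identity. For scattering they use induction on the energy and the description of type II blow-up in \cite{DKM1,DKM2}. We replace these steps by three observations.

First, the single functional
\begin{equation}\label{alpha}
 \al(\fy)=\|\na\fy_0\|_2^2-\|\na W\|_2^2
\end{equation}
gives both the distance to $\cS$ and the sign $\Sg$. Second, one virial quantity has derivative $\al$ up to small errors. Its cut-off error vanishes on all of $\cS$, so it is small relative to $|\al|$ whatever the scale of the solution. Hence a solution that is $\de$-close to $\cS$ at two times is $O(\de)$-close in between. We then let $\B$ consist of the orbit segments between two close approaches, so no monotone distance is needed. Third, the scattering argument can be run in the limit $\e\to0$. The critical element then has energy exactly $J(W)$, and it is excluded by the same virial estimate and Gronwall's inequality.

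Several ideas are borrowed. A distance like \eqref{alpha}, and virial errors that vanish at $W$, are used at the threshold in \cite{DM}, together with modulation. The cut-off along two light cones is from \cite{NS,KNS1}. The virial is also the Lyapunov functional in the no-return analysis of Jendrej and Lawrie \cite{JL}. The blow-up argument is Levine's \cite{Le}. The compactness scheme is that of \cite{KM}, in the threshold form of \cite{DM}, and our last step is in the spirit of the channels of energy of \cite{DKM1,DKM3}.

We quote four results, each stated where it is first needed: the Cauchy theory, the Bianchi--Egnell inequality, scattering strictly below $J(W)$, and the profile decomposition. We use neither the threshold classification of \cite{DM} nor soliton resolution \cite{DKM3,JL}.

\section{The distance functional}
We begin with the Cauchy theory; see \cite[Section 2]{KM}. The $S$-norm of a solution is finite on compact subintervals of $I(u)$. It is finite on $I(u)\cap[0,\infty)$ if and only if $u$ is forward global and scatters. The flow is \emph{stable}: if $0\in I\subset I(u)$, $\|u\|_{S(I)}<\infty$ and $\vec u_n(0)\to\vec u(0)$, then for large $n$ the $u_n$ exist on $I$, are bounded in $S(I)$, and $\vec u_n\to\vec u$ uniformly on $I$. Small data give global solutions with $\|\vec u(t)\|\lec\|\vec u(0)\|$, and the propagation speed is at most $1$. Since $d\le5$, the nonlinearity is a $C^2$ map from the Strichartz space $L^{2^*-1}_tL^{2(2^*-1)}_x$ to $L^1_tL^2_x$. So on any bounded time interval $I$ the solution map into $C(I;\HH)\cap S(I)$ is $C^1$ near $\vec W$.

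Define the exterior norm by
\[
 \|\fy\|_{>\rho}^2=\int_{|x|>\rho}(|\na\fy_0|^2+\fy_1^2)\,dx.
\]
Replacing $\fy$ in the ball $|x|<\rho$ by the constant $(\fy_0(\rho),0)$, as in \cite{DKM3}, gives data of norm $\|\fy\|_{>\rho}$. Hence the Hardy and Sobolev inequalities hold on $|x|>\rho$ uniformly in $\rho$. By the small data theory and finite speed of propagation,
\begin{equation}\label{ext}
 \|\vec u(t)\|_{>\rho+|t-t_0|}\lec\|\vec u(t_0)\|_{>\rho}\qquad(t\in I(u))
\end{equation}
whenever the right side is below an absolute constant.

The Bianchi--Egnell inequality \cite{BE} states that for $f\in\dot H^1(\R^d)$
\begin{equation}\label{BE}
 \frac{\|\na f\|_2^2}{\|\na W\|_2^2}-\frac{\|f\|_{2^*}^2}{\|W\|_{2^*}^2}\gec\inf_{b\in\R,\ \lam>0,\ y\in\R^d}\|f-bW_\lam(\cdot-y)\|_{\dot H^1}^2 .
\end{equation}
For radial $f$ we may restrict to $y=0$. Indeed, let $g_y=bW_\lam(\cdot-y)$. The product $\langle\na g_0,\na g_y\rangle$ decreases in $|y|$, being $b^2$ times the convolution of the radially decreasing functions $W_\lam^{2^*-1}$ and $W_\lam$. As $f$ is even, $\|g_y-g_0\|_{\dot H^1}\le\|g_y-g_{-y}\|_{\dot H^1}\le2\|f-g_y\|_{\dot H^1}$.

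\begin{lem}\label{dist}
There are $c,C>0$ such that, if $|\al(\fy)|\le a/2$, then
\[
 c\,\dist(\fy,\cS)^2\le E(\fy)-J(W)+C\al(\fy)^2 .
\]
\end{lem}
\begin{proof}
Put $s=\|\na\fy_0\|_2^2/a\in[1/2,3/2]$ and $D=\inf_{b,\lam}\|\fy_0-bW_\lam\|_{\dot H^1}$. By \eqref{BE}, $\|\fy_0\|_{2^*}^{2^*}\le as^{2^*/2}-c_1D^2$. The function $a(s/2-s^{2^*/2}/2^*)$ has a critical point at $s=1$, with value $J(W)$. Therefore
\[
 E(\fy)-J(W)\ge\tfrac12\|\fy_1\|_2^2+c_2D^2-C_1\al^2 .
\]
Comparing norms gives $\bigl||b|-1\bigr|\lec\|\fy_0-bW_\lam\|_{\dot H^1}+|\al|$. Hence $\dist(\fy,\cS)\lec\|\fy_1\|_2+D+|\al|$, and the lemma follows.
\end{proof}

In particular, for $\fy\in\HH^\e$ with $\e\le|\al(\fy)|\le a/2$,
\begin{equation}\label{near}
 \|\fy_1\|_2\le\dist(\fy,\cS)\lec|\al|,\qquad |E(\fy)-J(W)|\lec\al^2 .
\end{equation}
Conversely $|\al|\lec\dist(\fy,\cS)$ near $\cS$. Along a solution we write $\al(t)=\al(\vec u(t))$.

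\section{Virial structure}
In this section we bound $\int|\al|\,dt$ by boundary terms, and then turn the integral bound into a pointwise one. With $K(f)=\|\na f\|_2^2-\|f\|_{2^*}^{2^*}$ we have
\begin{equation}\label{EK}
 d\,E(\fy)=\|\na\fy_0\|_2^2+\tfrac d2\|\fy_1\|_2^2+\tfrac{d-2}2K(\fy_0).
\end{equation}
Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. Let $\rho(t)>0$ be Lipschitz with $|\rho'|\le1$, and set $w=\chi(x/\rho(t))$. Integration by parts gives
\begin{align}
 \frac d{dt}\int w\,\dot u\,u\,dx&=\|\dot u\|_2^2-K(u)+Q^1_t(\vec u),\label{vir1}\\
 \frac d{dt}\int w\,\dot u\,x\cdot\na u\,dx&=-\tfrac d2\|\dot u\|_2^2+\tfrac{d-2}2K(u)+Q^2_t(\vec u).\label{vir2}
\end{align}
Each $Q^j_t(\fy)$ is the integral over $|x|>\rho(t)$ of a quadratic form in $(\fy_1,\na\fy_0,\fy_0/|x|)$ plus a multiple of $|\fy_0|^{2^*}$. The coefficients do not depend on $\fy$, and they are bounded because $|x||\partial_{t,x}w|\lec1$. Thus $Q^j_t(0)=0$ and
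\begin{equation}\label{Q}
 |Q^j_t(\fy)-Q^j_t(\psi)|\lec(\|\fy\|_{>\rho}+\|\psi\|_{>\rho})\|\fy-\psi\|_{>\rho}
\end{equation}
when these exterior norms are at most $1$.

\begin{lem}\label{virial}
There is $\eta>0$ with the following property. Let $0<\e\le\eta$, and let $u$ be a solution in $\HH^\e$ with $E\ge J(W)-\eta^2$. Suppose that $|\al|\ge\e$ on $[t_1,t_2]$ and $\|\vec u(t_j)\|_{>R_j}\le\eta$ for $j=1,2$. Then
\[
 \int_{t_1}^{t_2}|\al(t)|\,dt\lec\sum_{j=1,2}R_j\|\dot u(t_j)\|_2\|\na u(t_j)\|_2 .
\]
\end{lem}
\begin{proof}
Take $\rho(t)=\min(R_1+t-t_1,\,R_2+t_2-t)$. By \eqref{ext}, $\|\vec u(t)\|_{>\rho(t)}\lec\eta$ on $[t_1,t_2]$. Put
\[
 V(t)=\int w\,\dot u\,\Bigl[(d-1)\,x\cdot\na u+\tfrac{d(d-2)}2\,u\Bigr]dx .
\]
By \eqref{EK}--\eqref{vir2},
\begin{equation}\label{V}
 \dot V=-\tfrac d2\|\dot u\|_2^2-\tfrac{d-2}2K(u)+Q_t(\vec u)=\al-d\,(E-J(W))+Q_t(\vec u),
\end{equation}
where $Q_t$ is a fixed linear combination of $Q^1_t$ and $Q^2_t$. The identity also holds for the static solutions $\pm W_\lam$, for which $V\equiv0$. Hence \emph{$Q_t$ vanishes on $\cS$}.

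If $|\al(t)|\ge\eta$, then \eqref{Q} with $\psi=0$ shows that the last two terms of \eqref{V} are $O(\eta^2)$. If $|\al(t)|<\eta$, then \eqref{near} provides $\psi\in\cS$ with $\|\vec u(t)-\psi\|\lec|\al|$. This $\psi$ has $\|\psi\|_{>\rho}\lec\eta$, so $|Q_t(\vec u)|\lec\eta|\al|$ by \eqref{Q}. Also $|E-J(W)|\lec\eta|\al|$ by \eqref{near}. In both cases
\[
 \dot V=(1+O(\eta))\,\al,
\]
with an absolute implicit constant. Now fix $\eta$ small and integrate. The sign of $\al$ is constant on $[t_1,t_2]$, and $|V(t_j)|\lec R_j\|\dot u(t_j)\|_2\|\na u(t_j)\|_2$ by Hardy's inequality.
\end{proof}

From now on $\eta$ is fixed.

\begin{lem}\label{pointwise}
There is $\de_1>0$ with the following property. Let $u$ be a solution in $\HH^\e$ with $|\al|\ge\e$ on $[0,T]$, and suppose that
\[
 \|\vec u(0)-\vec W\|+\int_0^T|\al(t)|\,dt\le\de\le\de_1 .
\]
Then $|\al|\lec\de$ on $[0,T]$, and $\|u\|_{S([0,T])}\le C(\e)$.
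\end{lem}
\begin{proof}
Let $\de_1\ll\kappa\ll1$ be absolute constants, and let $[0,T']$ be the largest subinterval of $[0,T]$ starting at $0$ on which $|\al|\le\kappa$. For $s\le T'$, \eqref{near} gives $\psi_s=\pm\vec W_{\lam(s)}$ with $\|\vec u(s)-\psi_s\|\lec|\al(s)|$. It also gives
\[
 \|u(s)-u(0)\|_2\le\int_0^s\|\dot u\|_2\,dt\lec\de .
\]
So the integrals of $\pm W_{\lam(s)}$ and $W$ over the unit ball differ by $O(\kappa)$. Since $\int_{|x|<1}W_\lam\,dx\to0$ as $\lam\to0$ or $\infty$, it follows that $\lam(s)\sim1$.

The flow is therefore Lipschitz near $\psi_s$ on time intervals of length $1$, uniformly in $s$. Consequently
\[
 |\al(t)|\lec\|\vec u(t)-\psi_s\|\lec|\al(s)|\quad(s\le t\le s+1),\qquad\|u\|_{S([s,s+1])}\lec1 .
\]
For $t\le\min(1,T')$ take $s=0$, and for $1\le t\le T'$ average over $s\in[t-1,t]$. Either way $|\al(t)|\lec\de\ll\kappa$, so $T'=T$. Finally $T\le\de_1/\e$, and summing over unit intervals bounds the $S$-norm.
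\end{proof}

\section{The one-pass theorem}
The two lemmas combine as follows.

\begin{thm}\label{onepass}
There are $\de_0\in(0,\eta]$ and $C_0\ge1$ with the following property. Let $0<\e\le\de\le\de_0$, and let $u$ be a solution in $\HH^\e$ with $|\al(t_1)|,|\al(t_2)|\le\de$ for some $t_1<t_2$. Then $|\al|\le C_0\de$ on $[t_1,t_2]$. If in addition $|\al|\ge\e$ on $[t_1,t_2]$, then $\|u\|_{S([t_1,t_2])}\le C(\e)$.
\end{thm}
\begin{proof}
For the first assertion it suffices to consider the closure of each component of $\{t\in[t_1,t_2]\mid|\al(t)|>\de\}$. So we may assume $|\al|\ge\e$ throughout. By \eqref{near}, $E\ge J(W)-\eta^2$ and $\vec u(t_j)$ is within $O(\de)$ of some $\pm\vec W_{\lam_j}$. Fix $R$ with $\|\vec W\|_{>R}\le\eta/2$. For small $\de_0$, Lemma \ref{virial} applies with $R_j=R/\lam_j$ and gives
\[
 \int_{t_1}^{t_2}|\al|\,dt\lec\de\,(\lam_1^{-1}+\lam_2^{-1}).
\]
By time reversal, scaling, time translation and $u\mapsto-u$, we may assume that $\lam_1=1\le\lam_2$, $t_1=0$, and the sign at $t_1$ is $+$. Now apply Lemma \ref{pointwise}.
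\end{proof}

From here on $\e$ is small, and in particular $C_0\e<\de_0$. Define
\[
 \B_0=\{\fy\in\HH^\e\mid|\al(\fy)|<\e\}.
\]
Let $\B$ be the set of data whose solution lies in $\B_0$ at some time $t\le0$ and at some time $t\ge0$. Then $\cS\subset\B_0\subset\B$, and $\B$ is open by stability. On $\HH^\e\setminus\B$ we have $|\al|\ge\e$, so
\[
 \Sg=-\sign\al
\]
is continuous there.

\begin{cor}\label{cor}
The set $\B$ lies within $O(\e)$ of $\cS$. Every solution $u$ in $\HH^\e$ has the following properties.
\begin{enumerate}
\item $I_0(u)$ is an interval.
\item If $\vec u(t_1)\in\B_0$ and $\pm\al(t_2)>C_0\e$ for some $t_2>t_1$, then every $t\ge t_2$ in $I(u)$ belongs to $I_\mp(u)$.
\item Any interval $I\subset I(u)$ on which $|\al|\ge\e$ is the union of one interval on which the $S$-norm is at most $C(\e)$, and at most two intervals on which $|\al|>\de_0$.
\end{enumerate}
\end{cor}
\begin{proof}
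Theorem \ref{onepass} with $\de=\e$ gives $|\al|\le C_0\e$ on $\B$, and Lemma \ref{dist} then bounds the distance. By definition $I_0(u)$ is the convex hull of $\{t\mid\vec u(t)\in\B_0\}$, which is (1). In (2), the theorem forbids a visit to $\B_0$ after $t_2$, so $\al$ keeps its sign. For (3), take the convex hull of $\{t\in I\mid|\al(t)|\le\de_0\}$ as the first interval, and apply the theorem with $\de=\de_0$ to any two times in this set.
\end{proof}

\section{Blow-up after exit}
In the region $\al\ge\e$ the concavity argument applies directly.

\begin{prop}\label{blowup}
Let $u$ be a solution in $\HH^\e$ with $\al\ge\e$ on $[0,T_+)$, where $T_+=\sup I(u)$. Then $T_+<\infty$, and $\al>\de_0$ near $T_+$.
\end{prop}
\begin{proof}
Suppose $T_+=\infty$, and let $0<\theta^2\ll\e$. By \eqref{ext} there is $R$ with $\|\vec u(t)\|_{>R+t}\le\theta$ for all $t\ge0$. Take $\rho(t)=R+t$ and put
\[
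 y=\int w\,u^2dx,\qquad Z=\int w\,u\,\dot u\,dx .
\]
We have $\|\na u\|_2^2-d\,E\ge\e-d\e^2$. So \eqref{EK}, \eqref{vir1} and \eqref{Q} give
\[
 \dot Z=\frac{2d-2}{d-2}\|\dot u\|_2^2+\frac2{d-2}\bigl(\|\na u\|_2^2-d\,E\bigr)+O(\theta^2)\ge\frac83\|\dot u\|_2^2+\frac\e4 .
\]
Hence $Z\ge\e(R+t)/5$ for large $t$. By Hardy's inequality $\dot y=2Z+O(\theta^2(R+t))$, so $Z\le\dot y\le\frac52Z$ for large $t$. Since $Z^2\le y\|\dot u\|_2^2$,
\[
 \frac{\dot Z}Z\ge\frac83\,\frac Zy\ge\frac{16}{15}\,\frac{\dot y}y .
\]
Thus $\dot y\ge Z\ge cy^{16/15}$ for some $c>0$ and all large $t$, which is impossible on a half-line. So $T_+<\infty$. The $S$-norm is then infinite near $T_+$, and the last assertion follows from Corollary \ref{cor}(3).
\end{proof}

\section{Scattering after exit}
By Corollary \ref{cor}(3), it is enough to treat the region $\al\le-\de_0$, where $\de_0$ does not depend on $\e$. We use two known results.

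\smallskip\noindent{\bf Scattering below the ground state} \cite[Theorem 1.1]{KM}. If $E(\vec u)<J(W)$ and $\al(t_0)<0$ for some $t_0$, then $u$ is global and $\|u\|_{S(\R)}<\infty$.

\smallskip\noindent{\bf Profile decomposition} (\cite{BG}; see \cite[Section 2.3]{DKM1} for this form). Let $\fy_n$ be bounded in $\HH$. Along a subsequence there are free waves $V^j$, scales $\lam^j_n$, and times $s^j_n$ such that for every $N$
\[
 \fy_n=\sum_{j=1}^NT_{\lam^j_n}\vec V^j(s^j_n)+r^N_n,
\]
and both $\|\cdot\|^2$ and $E$ are additive over these $N+1$ terms up to $o(1)$ as $n\to\infty$. For each $j$, either $s^j_n\equiv0$ or $s^j_n\to\pm\infty$. Let $U^j$ be the solution of \eqref{NLW} with $\|\vec U^j(s^j_n)-\vec V^j(s^j_n)\|\to0$; it scatters at $\pm\infty$ if $s^j_n\to\pm\infty$. If all $U^j$ scatter forward, then for large $n$ the solutions with data $\fy_n$ are forward global and bounded in $S([0,\infty))$. The same holds backward in time.

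\begin{prop}\label{scatter}
There are $\e_0,M_0>0$ such that $\|u\|_{S(I)}\le M_0$ whenever $u$ is a solution in $\HH^{\e_0}$ and $\al\le-\de_0$ on the interval $I\subset I(u)$.
\end{prop}
\begin{proof}
If this fails, then after time translations there are solutions $u_n$ and intervals $I_n\ni0$ with
\begin{equation}\label{seq}
 \begin{gathered}
 \limsup E(\vec u_n)\le J(W),\qquad\al(\vec u_n)\le-\de_0\ \text{ on }I_n,\\
 \|u_n\|_{S(I_n\cap\{\pm t\ge0\})}\to\infty\quad\text{for both signs}.
 \end{gathered}
\end{equation}
Let $\cK$ be the set of data with $E=J(W)$ whose solution satisfies $\al\le-\de_0$ on all of $I(u)$ and has infinite $S$-norm in both time directions. It is invariant under the flow, scaling and time reversal.

\medskip\noindent{\bf Part I}: Compactness. We claim that for any sequence as in \eqref{seq}, infinite $S$-norms being allowed, a subsequence of $\vec u_n(0)$ converges after rescaling to a point of $\cK$.

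If $\|\na\fy_0\|_2^2\le a$, then $K(\fy_0)\ge0$ by the sharp Sobolev inequality, so \eqref{EK} gives
\begin{equation}\label{coer}
 d\,E(\fy)\ge\|\na\fy_0\|_2^2+\tfrac d2\|\fy_1\|_2^2\ge\|\fy\|^2 .
\end{equation}
At $t=0$ we thus have $\|\na u_n\|_2^2+\frac d2\|\dot u_n\|_2^2\le a+o(1)$, as well as $\|\na u_n\|_2^2\le a-\de_0$. Averaging these with weights $2/d$ and $1-2/d$ yields $\|\vec u_n(0)\|^2\le a-\de_0/3+o(1)$.

Decompose $\vec u_n(0)$ into profiles. For fixed $N$ and large $n$, every term has squared norm at most $a-\de_0/4$, so \eqref{coer} applies to it. In particular $E(\vec U^j)\ge0$ and $\sum_jE(\vec U^j)\le J(W)$. If every $E(\vec U^j)<J(W)$, then all $U^j$ scatter by \cite{KM}, contrary to \eqref{seq}. So $E(\vec U^j)=J(W)$ for some $j$. By \eqref{coer}, the other profiles vanish and $r^j_n\to0$ in $\HH$. If $s^j_n\to\pm\infty$, then all profiles scatter at $\pm\infty$, again contrary to \eqref{seq}. Hence $s^j_n\equiv0$, and after rescaling $\vec u_n(0)$ converges.

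Let $u$ be the solution with the limiting data. It has energy $J(W)$, and by stability its $S$-norm is infinite in both directions. Also by stability, $u_n$ is bounded in $S$ on each compact interval in $I(u)$ containing $0$. That interval must then lie in $I_n$ for large $n$, so $\al\le-\de_0$ on it. This proves the claim.

\medskip\noindent{\bf Part II}: The set $\cK$ is empty. Suppose not. Each point of $\cK$ has a dilate in
\[
 \cK_0=\{\fy\in\cK\mid\|\fy\|_{>1}^2=\tfrac12\|\fy\|^2\}.
\]
This set is compact. Indeed, by Part I any sequence in it has a subsequence converging in $\cK$ after rescaling, and the normalization keeps the scaling factors away from $0$ and $\infty$. For a solution $u$ in $\cK$, choose $\ell(t)>0$ with $T_{\ell(t)}\vec u(t)\in\cK_0$. By compactness there is $R$ with $\|\vec u(t)\|_{>R\ell(t)}\le\eta$ for all $t$, and the lifespan is bounded below on $\cK_0$. Using Lemma \ref{virial} for the first inequality, we get
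\begin{equation}\label{scale}
 |t_2-t_1|\lec\ell(t_1)+\ell(t_2),\qquad\ell(t)\lec\dist(t,\partial I(u)),
\end{equation}
with constants depending on $\cK_0$.

\medskip\noindent{\bf Step 1}: Some solution in $\cK$ is not global. Assume that all are global, take one of them, and let $\ell_n=\ell(n)$. By \eqref{scale}, $\ell_n\gec n$ for large $n$. Put $\vec u_n(t)=T_{\ell_n}\vec u(n+\ell_nt)$. Along a subsequence, $n/\ell_n\to t_*<\infty$ and $\vec u_n(0)\to\vec U(0)\in\cK_0$. Since the solution $U$ is global, stability gives
\[
 T_{\ell_n}\vec u(0)=\vec u_n(-n/\ell_n)\to\vec U(-t_*)\ne0 .
\]
But the left side tends weakly to $0$, a contradiction.

\medskip\noindent{\bf Step 2}: Support and scale. By Step 1 we may take $u$ in $\cK$ with $I(u)=(0,T)$, $T\le\infty$. Then $\ell(t)\lec t$ by \eqref{scale}. By compactness, $\|\vec u(s)\|_{>r}\to0$ as $s\to0$ for each $r>0$. So \eqref{ext} shows that $u=0$ on $|x|\ge t$. Letting $t_1\to0$ in \eqref{scale} gives $\ell(t)\gec t$, and the second inequality there then forces $T=\infty$. Thus $\ell(t)\sim t$ on $(0,\infty)$.

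\medskip\noindent{\bf Step 3}: Vanishing of $u$. Let $r=|x|$ and $v=r^{(d-1)/2}u$, which is continuous for $r>0$. The radial Sobolev inequality gives $|u|\lec r^{1-d/2}$, so $|v|\lec r^{1/2}$. In the coordinates $\sigma=t-r$, $\tau=t+r$,
\[
 4\partial_\sigma\partial_\tau v=Pv,\qquad P=|u|^{2^*-2}-\frac{(d-1)(d-3)}{4r^2}=O(r^{-2}).
\]
By Step 2, $v=0$ on $\sigma=0$. For fixed $\sigma>0$ and $t>2\sigma$, integrating $\partial_ru$ from $t-\sigma$ to $t$ gives
\[
 |v|_{r=t-\sigma}\lec\sigma^{1/2}\|\na u(t)\|_{L^2(t-\sigma<|x|<t)} .
\]
The right side tends to $0$ as $t\to\infty$, because $\cK_0$ is compact and the shell, rescaled by $\ell(t)\sim t$, has vanishing measure. Integrating the equation over $[0,\sigma]\times[\tau,\tau_1]$ and letting $\tau_1\to\infty$, we obtain
\[
 |v(\sigma,\tau)|\le\frac14\int_0^\sigma\!\!\int_\tau^\infty|Pv|\,d\tau'd\sigma'\qquad(0\le\sigma<\tau).
\]
The function
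\[
 m(z)=\sup\{\tau^{-1/2}|v(\sigma,\tau)|\mid\tau>0,\ 0\le\sigma\le z\tau\}
\]
is bounded and nondecreasing on $[0,1)$. Fix $z_0<1$ and let $\sigma\le z_0\tau$. On the region of integration $r\sim\tau'$ and $\sigma'/\tau'\le\sigma'/\tau$. So, with constants depending on $z_0$,
\[
 |v(\sigma,\tau)|\lec\int_0^\sigma\!\!\int_\tau^\infty(\tau')^{-3/2}\,m(\sigma'/\tau)\,d\tau'd\sigma'=2\tau^{1/2}\int_0^{\sigma/\tau}m(z)\,dz .
\]
Thus $m(z)\lec\int_0^zm$ on $[0,z_0]$, and $m=0$ there by Gronwall's inequality. Since $z_0<1$ was arbitrary, $u\equiv0$. This contradicts $E(\vec u)=J(W)$.

So $\cK$ is empty, and by Part I no sequence satisfies \eqref{seq}.
\end{proof}

\section{The four sets}
We now prove Theorem \ref{main}, for small $\e\le\e_0$.

\medskip\noindent{\bf Proof of (1) and (2).}
Since $I_0(u)$ is an interval, its complement in $I(u)$ has at most two components, and each reaches an end of $I(u)$. On a component, either $\al\ge\e$ or $\al\le-\e$. In the first case the component is finite, by Proposition \ref{blowup} and its time reversal. In the second case the $S$-norm on it is at most $C(\e)+2M_0$, by Corollary \ref{cor}(3) and Proposition \ref{scatter}. Then each end of $I(u)$ that it reaches is infinite, and $u$ scatters there.

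Conversely, if $u$ scatters forward, then $\|u(t)\|_{2^*}\to0$. So large times are not in $I_0(u)$. They are not in the bounded set $I_-(u)$ either, and hence lie in $I_+(u)$. The backward direction is the same.

\medskip\noindent{\bf Openness.}
By (2) and stability, ending in $I_+$ is an open condition. Suppose that $u$ meets $\B$, hence $\B_0$, and ends in $I_-$. Since $\de_0>C_0\e$, Proposition \ref{blowup} shows that $u$ satisfies the hypothesis of Corollary \ref{cor}(2) with the sign $+$. That hypothesis is open, so nearby solutions also end in $I_-$. Both statements hold backward in time as well. Solutions in $A_{+,-}$ or $A_{-,+}$ must meet $\B_0$, since $\al$ changes sign. Hence $A_{+,+}$, $A_{+,-}$, $A_{-,+}$ are open, and a point of $A_{-,-}$ is interior if its solution meets $\B$.

Next take a point of $A_{-,-}$ with $E<J(W)$. By Lemma \ref{dist} there is $\e'\in(0,\e]$ such that all nearby solutions have $E<J(W)$ and $\al\ge\e'$ at all times. Proposition \ref{blowup}, with $\e'$ in place of $\e$, puts them in $A_{-,-}$.

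Finally suppose that $u$ ends in $I_-$ and $\int^{T_+}\|\na u\|_2^2\,dt=\infty$. Translate time so that $\al>\de_0$ on $[0,T_+)$. We show that nearby solutions avoid $\B_0$ for $t\ge0$, and so end in $I_-$. Otherwise there are solutions with $\vec u_n(0)\to\vec u(0)$ and first times $t_n>0$ at which $\al(\vec u_n(t_n))=\e$. By stability, $\liminf t_n\ge T_+$ and
\[
 L_n:=\int_0^{t_n}\al(\vec u_n)\,dt\to\infty .
\]
By \eqref{near}, $E(\vec u_n)\ge J(W)-\eta^2$ and $\vec u_n(t_n)$ is within $O(\e)$ of some $\pm\vec W_{\lam_n}$. Lemma \ref{virial} gives $L_n\lec C(u)+\e/\lam_n$, so $\lam_nL_n\lec\e$ for large $n$. Rescale so that $\lam_n$ becomes $1$ and apply Lemma \ref{pointwise} backward from $t_n$. This yields $\al(\vec u_n(0))\lec\e$, which contradicts $\al(\vec u(0))>\de_0$ for small $\e$. The left end of $I(u)$ is treated in the same way.

\medskip\noindent{\bf Examples.}
These are the ones of \cite{KNS1}. The operator $-\Delta-(2^*-1)W^{2^*-2}$ has a decaying potential, and its quadratic form is negative at $W$. So it has a positive radial eigenfunction $g\in H^1$ with eigenvalue $-k^2<0$. For signs $s_-,s_+$, the function
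\[
 z(t)=(s_-e^{-kt}+s_+e^{kt})\,g
\]
solves the equation linearized at $W$. Let $\vec u(0)=\vec W+\theta\e\,\vec z(0)$. Then $E=J(W)+O(\theta^2\e^2)$ and $\al(0)=O(\theta\e)$, so $\vec u(0)\in\B_0$ for a small absolute $\theta>0$. Since the flow is $C^1$ near $\vec W$, for fixed $T$ and $\e\to0$ we have
\[
 \al(\pm T)=2\theta\e\,(s_\pm e^{kT}+s_\mp e^{-kT})\int W^{2^*-1}g\,dx+o(\e).
\]
Choose $T$ large and then $\e$ small. Then $s_\pm\al(\pm T)>C_0\e$, so $\vec u(0)\in A_{-s_-,-s_+}$ by Corollary \ref{cor}(2) and its time reversal. This is an interior point because $u$ meets $\B$. Theorem \ref{main} is proved. \qed

\end{document}
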